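# A singly exponential algorithm for period integrals on moduli spaces of curves of genus zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm which writes a period integral on $\mathcal M_{0,n+3}$ as an explicit rational linear combination of multiple zeta values. If the integrand has $m$ factors, with exponents at most $N$ in absolute value, it takes $(2m/n)^{O(n)}N(\log N)^{O(1)}$ bit operations. For cellular integrals this is singly exponential in the dimension and quasi-linear in the exponents. We also prove that the problem is #P-hard.

## 1. Introduction

Fix $n\ge1$ and set $t_0=0$, $t_{n+1}=1$. An *edge* is a pair $e=(i,j)\neq(0,n+1)$ with $0\le i<j\le n+1$, and we write $\ell_e=t_j-t_i$. Let $E$ be a set of $m$ edges containing every $(i,i+1)$, so that $m>n$. The basic period integrals on the moduli space $\mathcal M_{0,n+3}$ are

$$I(a)=\int_{\Delta_n}\ell^a\,dt,\qquad \ell^a=\prod_{e\in E}\ell_e^{a_e},\qquad \Delta_n=\{0<t_1<\dots<t_n<1\},\tag{1.1}$$

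with $a\in\mathbb Z^E$. Brown [Br1] proved that, when convergent, they are rational linear combinations of the multiple zeta values

$$\zeta(k_1,\dots,k_d)=\sum_{0<n_1<\dots<n_d}n_1^{-k_1}\cdots n_d^{-k_d},\qquad k_d\ge2,$$

of weight $k_1+\dots+k_d\le n$. The constant $1$ counts as weight zero. Bogner and Brown [BB] turned the proof into an algorithm, whose intermediate expressions can have factorial size. We give a different algorithm and prove a much smaller bound on its cost.

### 1.1. Main results

Logarithms in running times are to base $2$.

**Theorem 1.** *There are an absolute constant $C$ and a deterministic algorithm with the following properties. Let $N\ge2$, $k\ge0$, and let $a\in\mathbb Z^E$ satisfy $|a_e|\le N$. In at most*

$$(2m/n)^{Cn}\,2^{Ck}\,N(\log N)^C\tag{1.2}$$

*bit operations, the algorithm writes either of the following as a rational linear combination of multiple zeta values of weight at most $n+k$.*

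1. *The integral $\int_{\Delta_n}\ell^a\log\ell_{e_1}\cdots\log\ell_{e_k}\,dt$, for given $e_1,\dots,e_k\in E$, provided that $I(a)$ converges. For $k=0$ this is $I(a)$.*
2. *The Laurent coefficients at $\epsilon=0$, up to order $\epsilon^k$, of the meromorphic continuation of $I(a+\epsilon b)$, for given $b\in\{1,\dots,N\}^E$. Here $I(a)$ may diverge.*

For $m=O(n)$ the bound is $2^{O(n+k)}N(\log N)^{O(1)}$. For arbitrary integrands it is $n^{O(n)}2^{O(k)}N(\log N)^{O(1)}$, so the power of $N$ never depends on the dimension. That power is optimal, since the denominator of $\int_0^1t^N(1-t)^Ndt$ is at least $4^N$.

The dependence on $n$ cannot be made polynomial unless #P can be computed in polynomial time.

**Theorem 2.** *Computing $I(a)$ is #P-hard under polynomial-time Turing reductions, even if $m\le3n$ and the $a_e$ are non-negative and written in unary.*

### 1.2. Symbols versus logarithmic forms

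The algorithm of [BB], implemented in [Bo], eliminates one variable at a time in an algebra of symbols of iterated integrals. The size estimate given there is the dimension of the relevant space of symbols, which halfway through is at least $(n/2)^{n/2}$. Growth of this kind does occur. Example 11 gives integrals with $m\le3n$ for which an intermediate symbol has at least $(n/2)!$ terms, whereas Theorem 1 evaluates them in time $2^{O(n)}$.

Other general methods are hyperlogarithmic integration [Pa], with recent implementations [KMS, GMS], and the series algorithm of [CFR]. We know of no bound comparable to (1.2) for any of them.

Our algorithm builds on two known ideas.

- Contiguity relations shift the exponents of a hypergeometric integral [AK]. They are computed in [MT]. In [TGKT] they are combined with binary splitting for generic arrangements.
- Selberg-type integrals of logarithmic forms can be expanded recursively by a Knizhnik–Zamolodchikov equation. This is due to Terasoma [Te], following Aomoto, and was developed for string amplitudes in [BSST]. Those recursions use matrices of factorial size.

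We carry out both steps in the exterior algebra on the $m$ factors actually present, without choosing a basis of cohomology. A positivity lemma solves the resulting linear systems. It is in the spirit of the combinatorial Laplacians of [KRS, De].

Integer exponents are resonant, so the contiguity matrices have poles at $\epsilon=0$. Our bound on their total order is exponential in $n$. Expanding the transcendental part that far would cost doubly exponential time. Lemma 8 shows that these poles can be discarded.

### 1.3. Applicability

Theorem 1 covers all the integrals (1.1), and Section 5 adds a parameter. We do not treat general linearly reducible Feynman integrals, which are the second subject of [BB]. The results are theoretical: no implementation is reported, and $C$ is not optimised.

### 1.4. Plan of the paper

Section 2 sets up the linear algebra. Section 3 describes the algorithm and proves Theorem 1. Section 4 proves Theorem 2, and Section 5 gives applications.

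## 2. Logarithmic forms

### 2.1. Differential forms

Since we shall change charts, let $(\ell_e)_{e\in E}$ for now be any family of non-zero real affine forms on an $n$-dimensional affine space. Let $U$ be the complement of their zeros and $\Omega^\bullet(U)$ its algebra of regular forms.

Let $\Lambda^\bullet$ be the real exterior algebra on generators $\theta_e$, with monomial basis $\theta_B$, $B\subset E$. Define an algebra homomorphism

$$\omega:\Lambda^\bullet\to\Omega^\bullet(U),\qquad \theta_e\mapsto\omega_e=d\ell_e/\ell_e.$$

Let $\partial$ be the graded derivation with $\partial\theta_e=1$. For a vector $s=(s_e)$ put

$$\delta_sx=\Big(\sum_es_e\theta_e\Big)\wedge x,\qquad \omega_s=\sum_es_e\omega_e,\qquad \nabla_s=d+\omega_s\wedge.$$

Then $\partial\delta_s+\delta_s\partial=\sum_es_e$.

An $n$-element set $B$ is a *base* if $\omega(\theta_B)\ne0$. In that case the $\ell_e$, $e\in B$, have a unique common zero $p_B$.

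**Lemma 3.** *For every base $B$ and every non-zero affine form $h$,*

$$\frac{h(p_B)}{h}\,\omega(\theta_B)=\omega(\theta_B)-\frac{dh}{h}\wedge\omega(\partial\theta_B).$$

*Proof.* The $(n+1)$-form $\frac{dh}{h}\wedge\omega(\theta_B)$ is zero. Contract it with the Euler vector field $v$ centred at $p_B$, using $\omega_e(v)=1$ for $e\in B$ and $dh(v)=h-h(p_B)$. ∎

### 2.2. Positivity

**Lemma 4.** *Let $\pi$ be the coordinate projection of $\Lambda^j$ onto the span of some monomials, and let $A=\partial\pi\delta_b$ act on $\Lambda^{j-1}$. If all $b_e\ge0$, the eigenvalues of $A$ lie in $[0,\sum b_e]$. If all $b_e>0$, then $A$ and $\partial\pi$ have the same image.*

*Proof.* Suppose all $b_e>0$. Declare the monomials orthogonal, with $\|\theta_B\|^2=\prod_{e\in B}b_e^{-1}$. Then $\delta_b=\partial^*$ and $\pi$ is an orthogonal projection. Hence $A=(\partial\pi)(\partial\pi)^*$ is self-adjoint and has the same image as $\partial\pi$. Moreover

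$$0\le\langle Ax,x\rangle=\|\pi\delta_bx\|^2\le\|\delta_bx\|^2+\|\partial x\|^2=\Big(\sum b_e\Big)\|x\|^2.$$

The case $b_e\ge0$ follows by continuity of eigenvalues. ∎

### 2.3. Convergence

Return to the forms in (1.1), and fix $b\in\mathbb Z_{>0}^E$. We orient $\Delta_n$ by $dt=dt_n\wedge\dots\wedge dt_1$.

On $\Delta_n$ we have $0<\ell_e\le1$. Taking the $\ell_e$, $e\in B$, as coordinates gives

$$\int_{\Delta_n}\big|\ell^{\epsilon b}\omega(\theta_B)\big|\le(\operatorname{Re}\epsilon)^{-n}\qquad(\operatorname{Re}\epsilon>0).\tag{2.1}$$

The same estimate holds on each slice $t_n=z$, with $n-1$ in place of $n$. All these integrals are therefore holomorphic for $\operatorname{Re}\epsilon>0$.

Let $\xi\in\Omega^{n-1}(U)$ and let $\epsilon$ be large. The form $\ell^{\epsilon b}\xi$ is $C^1$ on the closed simplex, and it vanishes on the boundary because $E$ contains all $(i,i+1)$. By Stokes' theorem,

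$$\int_{\Delta_n}\ell^{\epsilon b}\,\nabla_{\epsilon b}\xi=0.\tag{2.2}$$

## 3. Computing the periods

### 3.1. Contiguity relations

Fix $f\in E$, and let $s'$ be $s$ with its $f$-component replaced by zero. Define operators $\pi$ and $Q$ on $\Lambda^n$ as follows.

- If $B$ is a base with $\ell_f(p_B)=0$, set $\pi\theta_B=\theta_B$.
- If $B$ is a base with $\ell_f(p_B)\ne0$, set $Q\theta_B=\ell_f(p_B)^{-1}\partial(\theta_f\wedge\theta_B)$.
- In all other cases the value is zero.

On $\Lambda^{n-1}$ put

$$M(s)=s_f-1+\partial\pi\delta_{s'}.$$

**Proposition 5.** *For any family of affine forms, if $M(s)$ is invertible and $x\in\Lambda^n$, then*

$$\frac{\omega(x)}{\ell_f}\equiv\omega(T(s)x)\pmod{\nabla_s\Omega^{n-1}(U)},\qquad T(s)=Q-Q\delta_{s'}M(s)^{-1}\partial\pi.$$

*Proof.* For $y\in\Lambda^{n-1}$ write $Y(y)=\omega_f\wedge\omega(y)/\ell_f$. Lemma 3 with $h=\ell_f$ gives

$$\omega(x)/\ell_f=Y(\partial\pi x)+\omega(Qx).\tag{3.1}$$

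Applying (3.1) to $\delta_{s'}y$, we find

$$\nabla_s\big(\omega(y)/\ell_f\big)=(s_f-1)Y(y)+\omega(\delta_{s'}y)/\ell_f=Y(M(s)y)+\omega(Q\delta_{s'}y).$$

Take $y=M(s)^{-1}\partial\pi x$ and subtract from (3.1). ∎

To multiply by $\ell_f$, send the hyperplane $\ell_f=0$ to infinity. In the new chart the functions

$$\tilde\ell_f=1/\ell_f,\qquad \tilde\ell_e=\ell_e/\ell_f\quad(e\ne f)$$

are affine forms with the same complement $U$. We have $\tilde\omega=\omega\circ\iota$, where $\iota$ is the involution given by $\theta_f\mapsto-\theta_f$ and $\theta_e\mapsto\theta_e-\theta_f$ for $e\ne f$. The operator $\nabla_s$ corresponds to the exponents $\tilde s_f=-\sum_es_e$ and $\tilde s_e=s_e$ for $e\neq f$. Proposition 5 in this chart reads

$$\ell_f\,\omega(x)\equiv\omega\big(\iota\,\tilde T(\tilde s)\,\iota x\big),\tag{3.2}$$

where the matrix to be inverted is

$$\tilde M=-\sum_es_e-1+\partial\tilde\pi\delta_{s'}.$$

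**Lemma 6.** *Let $s=c+\epsilon b$ with $c\in\mathbb Z^E$. Then $\det M$ and $\det\tilde M$ are non-zero polynomials in $\epsilon$. If $c_f$ varies and the other $c_e$ are fixed, each vanishes at $\epsilon=0$ for at most $\dim\Lambda^{n-1}$ values of $c_f$.*

*Proof.* The coefficients of $\epsilon$ in $M$ and $\tilde M$ are

$$b_f+\partial\pi\delta_{b'}\qquad\text{and}\qquad-\sum_eb_e+\partial\tilde\pi\delta_{b'}.$$

By Lemma 4 their eigenvalues are at least $b_f$ and at most $-b_f$, respectively. So both are invertible. At $\epsilon=0$, each of $M$ and $\tilde M$ is $\pm c_f$ times the identity plus a matrix independent of $c_f$. ∎

For the forms in (1.1), all these constructions are rational. Indeed, the homogeneous forms $t_j-t_i$, including $t_{n+1}-t_0$, are the columns of the incidence matrix of a directed graph, which is totally unimodular. In either chart $\ell_f(p_B)$ is a ratio of maximal minors, so it is $0$ or $\pm1$.

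**Example 7.** Let $n=1$, and label the forms $\ell_0=t$, $\ell_1=1-t$. For $f=0$ we get $M=s_0-1$, $Q\theta_1=\theta_1-\theta_0$ and $T\theta_0=\frac{s_1}{s_0-1}(\theta_0-\theta_1)$. This is the usual recurrence for the beta function.

Now put $x_0=\theta_{(n-1,n)}\wedge\dots\wedge\theta_{(0,1)}$. Then $\ell^adt=\ell^c\omega(x_0)$, where $c$ is obtained from $a$ by adding $1$ on these $n$ edges. We have

$$\ell^c\,\nabla_{c+\epsilon b}\,\xi=\nabla_{\epsilon b}(\ell^c\xi).$$

Thus Proposition 5 and (3.2) move one component of $c$ a unit step towards zero, modulo $\nabla_{\epsilon b}$-exact forms. At each step we use $s=c^{\rm new}+\epsilon b$. Treating the edges one after another, we obtain

$$\ell^adt=\omega(R(\epsilon))+\nabla_{\epsilon b}\,\xi(\epsilon).\tag{3.3}$$

Here $R$ and $\xi$ are rational in $\epsilon$, and $R$ is a product of at most $m(N+1)$ explicit matrices applied to $x_0$.

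### 3.2. Poles

Write $R(\epsilon)=\sum_iR_i\epsilon^i$ and $\mathcal A^j=\omega(\Lambda^j)$. We use Brieskorn's theorem [Bri], in the form given by Grothendieck's comparison theorem [Gr]: the inclusion of $\mathcal A^\bullet$, with zero differential, in $(\Omega^\bullet(U),d)$ induces an isomorphism on cohomology.

**Lemma 8.** *For $i<0$ we have $\omega(R_i)\in\omega_b\wedge\mathcal A^{n-1}$.*

*Proof.* Write $\nabla=\nabla_{\epsilon b}$. Consider any identity $\phi=\eta+\nabla\xi$ in which $\phi$ is independent of $\epsilon$, $\eta\in\mathcal A^n((\epsilon))$ and $\xi\in\Omega^{n-1}(U)((\epsilon))$. We show that the polar coefficients of $\eta$ lie in $\omega_b\wedge\mathcal A^{n-1}$. We use induction on a common bound $r$ for the pole orders of $\eta$ and $\xi$, the case $r=0$ being trivial.

For $r\ge1$, the coefficient of $\epsilon^{-r}$ gives $\eta_{-r}+d\xi_{-r}=0$. By Brieskorn's theorem, $\eta_{-r}=0$ and $\xi_{-r}=\alpha+d\beta$ with $\alpha\in\mathcal A^{n-1}$. Since $\nabla^2=0$, the identity also holds for

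$$\xi'=\xi-\epsilon^{-r}(\alpha+\nabla\beta),\qquad \eta'=\eta+\epsilon^{1-r}\omega_b\wedge\alpha.$$

Both have pole order at most $r-1$, and the coefficients of $\eta'-\eta$ lie in $\omega_b\wedge\mathcal A^{n-1}$. ∎

### 3.3. Integrals of logarithmic forms

For $0\le j\le n$, let $E_j$ consist of the edges of $E$ with both ends at most $j+1$. At *level $j$* we work on $\Delta_j$, put $t_{j+1}=1$, and set $\ell_e=1$ for $e\notin E_j$. Define a linear functional on $\Lambda^j$ by

$$V_j(x)=\epsilon^j\int_{\Delta_j}\ell^{\epsilon b}\omega(x),\qquad V_0=1.$$

We treat functionals as row vectors.

Fix $j\ge1$. A base at level $j$ is a forest joining each of $1,\dots,j$ to $0$ or to $j+1$. Hence $t_j(p_B)\in\{0,1\}$. For $\sigma\in\{0,1\}$, let $\pi_\sigma$ project $\Lambda^j$ onto the span of the bases with $t_j(p_B)=\sigma$, and put

$$A_\sigma=\partial\pi_\sigma\delta_b,\qquad \lambda=\sum_{e\in E_{j-1}}b_e,\qquad \bar A_0=A_0-\lambda,\qquad \bar A_1=A_1.$$

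By Lemma 4 there are rational matrices $S_\sigma:\Lambda^j\to\Lambda^{j-1}$ with

$$A_\sigma S_\sigma=\partial\pi_\sigma.\tag{3.4}$$

Let $\mathcal W$ be the set of words in $\{0,1\}$ which begin with $1$. For $w=\sigma_1\cdots\sigma_r$ put $\bar A_w=\bar A_{\sigma_1}\cdots\bar A_{\sigma_r}$. Define

$$L_\emptyset=1,\qquad L_{w\sigma}(z)=\int_0^zL_w(y)\frac{dy}{y-\sigma}\quad(w\sigma\in\mathcal W).$$

For $w=10^{k_1-1}\cdots10^{k_d-1}$ this gives

$$L_w(z)=(-1)^d\sum_{0<n_1<\dots<n_d}\frac{z^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}}.\tag{3.5}$$

In particular $|L_w(z)|\le1/(1-|z|)$. If $w$ ends in $0$, then $L_w(1)=(-1)^d\zeta(k_1,\dots,k_d)$, and its absolute value is at most $\zeta(1,\dots,1,2)=\zeta(d+1)<2$. So the series

$$\Phi_j=1+\sum_{w\in\mathcal W}\sum_{i\ge0}\epsilon^{|w|+i+1}(-\lambda)^i\,L_{w0^{i+1}}(1)\,\bar A_wA_0\tag{3.6}$$

converges absolutely for small $\epsilon$.

**Proposition 9.** *For small $\epsilon>0$ we have $V_j=V_{j-1}\Phi_j\,(S_0-S_1)$.*

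*Proof.* For $0<z<1$ define a functional on $\Lambda^{j-1}$ by

$$J(z)y=\epsilon^{j-1}\int_{\Delta_j\cap\{t_j=z\}}\ell^{\epsilon b}\omega(y).$$

On this slice $\ell^{\epsilon b/2}\le(t_1(1-t_j))^{\epsilon/2}\le(z(1-z))^{\epsilon/2}$. By (2.1),

$$J(z)=O\big((z(1-z))^{\epsilon/2}\big).\tag{3.7}$$

*Behaviour at zero.* Substitute $t_i=z\tau_i$ for $i\le j$. For $e\in E_{j-1}$, the form $\ell_e$ becomes $z$ times the corresponding form at level $j-1$. For an edge $(i,j+1)$ it becomes $1-z\tau_i$, with logarithmic differential $-z\,d\tau_i/(1-z\tau_i)$ on the slice.

Each $d\tau_i$ is a sum of forms $\ell_e\omega_e$ at level $j-1$, so (2.1) dominates the resulting integrals. Therefore

$$J(z)=z^{\epsilon\lambda}\bar J(z),\qquad \bar J\text{ holomorphic in }|z|<1,\qquad \bar J(0)=V_{j-1}.$$

*The differential equation.* Apply Lemma 3 with $h=t_j-\sigma$. For $x\in\Lambda^j$ it gives

$$\omega(x)=\sum_\sigma\frac{dt_j}{t_j-\sigma}\wedge\omega(\partial\pi_\sigma x).$$

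By Fubini's theorem, for $0\le z_1<z_2\le1$,

$$\epsilon^j\int_{\Delta_j\cap\{z_1<t_j<z_2\}}\ell^{\epsilon b}\omega(x)=\epsilon\sum_\sigma\int_{z_1}^{z_2}J(z)\,\partial\pi_\sigma x\,\frac{dz}{z-\sigma}.\tag{3.8}$$

Take $x=\delta_by$ and $0<z_1<z_2<1$. Then $\epsilon\,\ell^{\epsilon b}\omega(x)=d(\ell^{\epsilon b}\omega(y))$. By Stokes' theorem the left side of (3.8) is $J(z_2)y-J(z_1)y$. This holds for large $\epsilon$, as in (2.2), and hence for all $\epsilon>0$ by analyticity. Thus

$$J'=\epsilon J\Big(\frac{A_0}{z}+\frac{A_1}{z-1}\Big).\tag{3.9}$$

Put $K=\epsilon\int_0^1JA_0\,dz/z$. By (3.7) and (3.9), $\epsilon\int_0^1JA_1\,dz/(z-1)=-K$. Now (3.8) on $[0,1]$, together with (3.4), gives

$$V_j=K(S_0-S_1).$$

*The series.* The function $\bar J$ satisfies (3.9) with $\bar A_\sigma$ in place of $A_\sigma$. Since it is holomorphic at $0$, we must have $V_{j-1}\bar A_0=0$.

For small $\epsilon$, the matrices $r-\epsilon\bar A_0$ are invertible for all integers $r\ge1$. A holomorphic solution is then determined by its value at $0$. Consequently

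$$J(z)=z^{\epsilon\lambda}\,V_{j-1}\Big(1+\sum_{w\in\mathcal W}\epsilon^{|w|}L_w(z)\bar A_w\Big),\tag{3.10}$$

because the series multiplying $z^{\epsilon\lambda}$ is such a solution, with the correct value at $0$.

Insert (3.10) into $K$. The first term contributes $V_{j-1}A_0/\lambda=V_{j-1}$. In the other terms, expand $z^{\epsilon\lambda}$ and use the consequence of (3.5)

$$\int_0^1\frac{(-\log z)^i}{i!}\,L_w(z)\,\frac{dz}{z}=L_{w0^{i+1}}(1).$$

Each of these integrands has constant sign, so the absolute convergence of (3.6) justifies termwise integration. We obtain $K=V_{j-1}\Phi_j$. ∎

**Example 10.** In the notation of Example 7, we have $\bar A_0=0$ and $A_1=b_1$. Then

$$\Phi_1=1-\sum_{d,i\ge1}\zeta(\underbrace{1,\dots,1}_{d-1},i+1)(-\epsilon b_0)^i(-\epsilon b_1)^d.$$

This is the classical expansion of $\Gamma(1+\epsilon b_0)\Gamma(1+\epsilon b_1)/\Gamma(1+\epsilon b_0+\epsilon b_1)$.

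### 3.4. Summary of the algorithm

By Proposition 9 and the shuffle product, $V_n=\sum_{r\ge0}V_{n,r}\epsilon^r$ near $0$. The entries of $V_{n,r}$ are rational linear combinations of multiple zeta values of weight $r$.

By (2.2) and (3.3), for large $\epsilon$,

$$I(a+\epsilon b)=\epsilon^{-n}V_n(R(\epsilon)).$$

The right side continues meromorphically to the union of $\operatorname{Re}\epsilon>0$ and a neighbourhood of $0$. For $i<0$, Lemma 8 and (2.2) show that $V_n(R_i)$ vanishes identically. The pole at $0$ therefore has order at most $n$, and for $q\ge-n$,

$$[\epsilon^q]\,I(a+\epsilon b)=\sum_{r=0}^{n+q}V_{n,r}(R_{n+q-r}).\tag{3.11}$$

The algorithm for part 2 of Theorem 1 has three steps.

1. Compute $R_0,\dots,R_{n+k}$ from the matrix product in (3.3).
2. Compute $V_n$ modulo $\epsilon^{n+k+1}$ from Proposition 9.
3. Combine them by (3.11).

For part 1, suppose that $I(a)$ converges. Then $I(a+\epsilon b)$ is holomorphic and bounded on $\operatorname{Re}\epsilon>0$, so its continuation has no pole at $0$. By monotone convergence applied to its derivatives,

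$$[\epsilon^k]\,I(a+\epsilon b)=\frac1{k!}\int_{\Delta_n}\ell^a\Big(\sum_eb_e\log\ell_e\Big)^kdt.$$

For $Z\subset\{1,\dots,k\}$, put $b^Z_e=1+\#\{i\in Z:e_i=e\}$. Polarisation gives

$$\int_{\Delta_n}\ell^a\prod_{i=1}^k\log\ell_{e_i}\,dt=\sum_Z(-1)^{k-|Z|}\,[\epsilon^k]\,I(a+\epsilon b^Z).\tag{3.12}$$

So part 1 takes $2^k$ runs of part 2, with $N$ replaced by $\max(N,k+1)$.

### 3.5. Running time

Put $H=(2m/n)^n2^k$. Call a quantity *small* if it is bounded by a fixed power of $H\log N$. The numbers $m$ and $2^{n+k}$ are small, and so is

$$D=\max_{j\le n}\binom mj\le(3m/n)^n\le H^2.$$

We show that each step costs $N$ times a small quantity.

*Step 1.* Each of the at most $m(N+1)$ matrices has the form $G_i(\epsilon)/g_i(\epsilon)$, where $g_i$ is $\det M$ or $\det\tilde M$. The polynomial $g_i$ and the entries of $G_i$ lie in $\mathbb Z[\epsilon]$. They have degree at most $D$ and coefficients of small bit length. Determinants and interpolation compute them in small time.

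By Lemma 6, at most $mD$ of the $g_i$ vanish at $0$. Thus $g=\prod g_i$ vanishes there to an order $v\le mD^2$. It suffices to compute $g$ and the ordered product of the $G_i$ modulo $\epsilon^P$, where

$$P=2mD^2+n+k+1.$$

This precision is small and independent of $N$.

The sum of the absolute values of all coefficients of all entries is submultiplicative, and truncation does not increase it. A truncated product of $r$ factors therefore has coefficients of bit length $r$ times a small quantity. Multiply along a balanced binary tree, using quasi-linear integer multiplication [SS]. Each of the $O(\log(mN))$ levels costs $N$ times a small quantity.

Finally, divide by the power series $g/\epsilon^v$. If its constant term is $\gamma$, the first $P$ coefficients of its inverse have common denominator $\gamma^P$. The division takes a small number of operations on integers of length $N$ times a small quantity.

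*Step 2.* Linear algebra finds the $S_\sigma$ in small time, with a common denominator of small bit length. Modulo $\epsilon^{n+k+1}$, the series (3.6) has a small number of terms.

Store multiple zeta values as words of length at most $n+k$. There are fewer than $2^{n+k+1}$ such words, and each required shuffle product has at most $2^{n+k}$ terms. Bit lengths grow by a small amount at each of the $n$ levels. Hence this step takes small time.

*Step 3.* This takes a small number of operations on integers of length $N$ times a small quantity.

The total is bounded by (1.2), which proves Theorem 1. ∎

**Example 11.** We compare this with the symbol algorithm of [BB]. Let $n=2q$, and use the cubical coordinates $x_i=t_i/t_{i+1}$. For $1\le i\le q$ put

$$y_i=x_{q+1-i}\cdots x_q,\qquad u_i=x_{q+1}\cdots x_{q+i}.$$

Integrate $dx_1\cdots dx_q\prod_i y_i\,du_i/(1-y_iu_i)$ over the unit cube. This is a convergent integral of type (1.1), with $m\le3n$ and $N=O(n)$.

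Eliminating $x_{2q},\dots,x_{q+1}$ gives, up to sign, the hyperlogarithm $G(\alpha_1,\dots,\alpha_q;1)$ with $\alpha_i=1/y_i$. With $\alpha_0=1$ and $\alpha_{q+1}=0$, its differential is

$$\sum_iG(\alpha_1,\dots,\widehat{\alpha_i},\dots,\alpha_q;1)\;d\log\frac{\alpha_{i-1}-\alpha_i}{\alpha_{i+1}-\alpha_i}.$$

Modulo the letters $dx_i/x_i$, the forms $d\log(\alpha_i-\alpha_j)$ with $0\le i<j\le q$ are distinct letters of the alphabet of [BB], and $d\log\alpha_i$ vanishes. A word of the symbol arises by deleting $1,\dots,q$ in some order, pairing each index with a current neighbour.

These pairs form a tree on $\{0,\dots,q\}$. Rooting it at $0$ determines which member of each pair was deleted, so no cancellation occurs. Always choosing the left neighbour gives $q!$ different words.

## 4. Hardness

*Proof of Theorem 2.* Counting perfect matchings in bipartite graphs is #P-hard [Va]. Let $\Gamma$ be a bipartite graph with $h$ edges, no isolated vertices, and classes $\{1,\dots,\nu\}$ and $\{\nu+1,\dots,2\nu\}$. Put $n=2\nu+h+1$ and

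$$F=\prod_{(i,j)\in\Gamma,\ i<j}(t_j-t_i)=\sum_\kappa F_\kappa t^\kappa.$$

Define $\gamma\in\mathbb N^n$ by $\gamma_i=1$ for $i\le\nu$, by $\gamma_i=\deg i-1$ for $\nu<i\le2\nu$, and by $\gamma_i=0$ otherwise.

As in [AT], a term in the expansion of $F$ chooses one endpoint of each edge. It contributes to $t^\gamma$ exactly when the edges whose smaller endpoint is chosen form a perfect matching. So $(-1)^\nu F_\gamma$ is the number of perfect matchings.

For a prime $p>n$, integrate monomial by monomial:

$$I_p:=\int_{\Delta_n}F\prod_it_i^{p-1-\gamma_i}dt=\sum_\kappa F_\kappa\prod_{r=1}^n\Big(rp+\sum_{i\le r}(\kappa_i-\gamma_i)\Big)^{-1}.$$

This is an integral (1.1) with non-negative exponents and $m\le h+2n+1\le3n$.

Each inner sum has absolute value at most $h<p$. The $r$-th factor in parentheses is therefore divisible by $p$ only if that sum is zero, and then exactly once. All $n$ sums vanish only for $\kappa=\gamma$. Hence $n!\,p^nI_p$ is $p$-integral, and

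$$n!\,p^nI_p\equiv F_\gamma\pmod p.$$

Since $|F_\gamma|\le2^h$, the first $h+2$ primes above $n$ determine $F_\gamma$ by the Chinese remainder theorem. These primes are polynomially bounded in $n$. ∎

The result does not depend on the form of the output. For non-negative exponents with sum $d$, Dirichlet's integral shows that $(d+n)!\,I(a)$ is an integer. Polynomially many digits thus determine $I(a)$. Multiple zeta values can be evaluated to that precision in polynomial time by the geometrically convergent expansions of [BBBL].

## 5. Applications

### 5.1. Cellular integrals

The generalised cellular integrals of [Br2] are built from differences of points which are adjacent in one of two cyclic orders on $n+3$ points. After one point is sent to infinity, $m\le2n+2$. Every convergent such integral is therefore computed in time

$$2^{O(n)}N(\log N)^{O(1)},$$

uniformly in the two orders. This includes the linear forms in zeta values considered in [BB, §5.1].

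### 5.2. Expansion of string integrals

Consider a disk integral with $n+3$ points and a Parke–Taylor integrand, and suppose that it converges at $\alpha'=0$. The coefficient of a monomial of degree $k$ in the Mandelstam variables is a rational multiple of an integral in part 1 of Theorem 1, with $m\le2n+2+k$ and $N=2$.

Since $(8+2k/n)^n=2^{O(n+k)}$, this coefficient is computed in time $2^{O(n+k)}$. The associator recursion of [BSST] uses matrices of factorial size. A different recursion, designed for low orders, is given in [MS].

### 5.3. Expansion of hypergeometric functions

Let $E$ now be a set of $m$ edges on $\{0,\dots,n+2\}$ containing all $(i,i+1)$. Put $t_{n+1}=z$ and $t_{n+2}=1$, and let $|a_e|\le N$.

**Corollary 12.** *Suppose that $\int_{0<t_1<\dots<t_n<z}\ell^adt$ converges for $0<z<1$. With $k$ factors $\log\ell_e$ inserted, it is a $\mathbb Q[z,z^{-1},(1-z)^{-1}]$-linear combination of products of a multiple zeta value, a power of $\log z$ and a function $L_w(z)$, of total weight at most $n+k$. This expression can be computed in time $(2m/n)^{O(n)}2^{O(k)}N^{O(1)}$.*

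*Proof.* For fixed $z$, apply §§3.1–3.2 to the $\ell_e$ as forms in $t_1,\dots,t_n$. Integer powers of the constant forms $z$ and $1-z$ are taken outside the integral.

The coordinates of each $p_B$ lie in $\{0,z,1\}$. The non-zero maximal minors of the homogenised family are therefore $\pm1$, $\pm z$ or $\pm(1-z)$. It follows that $M$ and $\tilde M$ do not depend on $z$, and that the matrices $Q$ have entries in $\mathbb Z[z,z^{-1},(1-z)^{-1}]$. Step 1 now handles polynomials in $z$ of degree $O(mN)$, at a cost polynomial in $H$ and $N$.

The role of $V_n$ is taken by $J(z)$ at level $n+1$. Its expansion is (3.10), and its coefficient of $\epsilon^r$ has total weight $r$. The proofs of (3.11) and (3.12) apply unchanged. ∎

The substitution $t_i=zx_i\cdots x_n$ puts the Euler integral of ${}_{n+1}F_n$ in this form, with $m\le2n+3$. Let its parameters be $A_i+\epsilon B_i$, with integers $|A_i|,|B_i|\le N$, and suppose that the integral converges at $\epsilon=0$. Its coefficient of $\epsilon^k$ is a combination of at most $2^{m+k}$ integrals from Corollary 12. It is therefore computed in time $2^{O(n+k)}N^{O(1)}$.

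## 6. Conclusions

Period integrals on $\mathcal M_{0,n+3}$ can be reduced to multiple zeta values in time singly exponential in the number of factors and quasi-linear in the exponents. The dependence on the exponents is optimal up to logarithms, and the problem is #P-hard.

We do not claim that the factor $(2m/n)^{O(n)}$ is optimal. The reduction of Section 4 has linear size, but the counting exponential time hypothesis, from which one would usually deduce an exponential lower bound, has recently been reported false [R]. We leave open whether time $2^{O(n)}N^{O(1)}$ suffices for all integrands, and whether similar bounds hold for linearly reducible Feynman integrals.
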